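\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{introtheorem}{Theorem}

\newcommand{\caA}{\mathcal{A}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caX}{\mathcal{X}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Ar}{\mathsf{Ar}}
\newcommand{\Tw}{\mathsf{Tw}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\Lat}{\mathsf{Lat}}
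\newcommand{\KR}{\mathsf{KR}}
\newcommand{\Wald}{\mathsf{Wald}_\infty^{\mathsf{gd}}}
\newcommand{\DWald}{\mathsf{DWald}_\infty^{\mathsf{gd}}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\CC}{\widetilde{\caC\times\caC}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}

\title[A short proof of real additivity]{A short proof of real additivity for Waldhausen $\infty$-categories with genuine duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the real Additivity Theorem of Heine, Spitzweck and Verdugo, for all Waldhausen $\infty$-categories with genuine duality. We extend the real $S_\bullet$-construction from finite chains to finite distributive lattices. Additivity then becomes a statement about the inclusion of the tetrahedron $\{a_1\geq a_2\geq a_3\}$ in the cube $[n]^3$. By the two-out-of-six property, every functor on lattices with duality inverts this inclusion after geometric realization. No real simplicial homotopy has to be constructed.
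\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The additivity theorem of Quillen \cite{Qui} and Waldhausen \cite{Wal} says that algebraic $K$-theory does not distinguish an extension from the corresponding direct sum. Much of the structural theory rests on it, including the universal properties found by Blumberg--Gepner--Tabuada \cite{BGT} and Barwick \cite{Bar16}.

For a category with duality, the real $K$-theory of Hesselholt--Madsen \cite{HeMa} combines algebraic and hermitian $K$-theory in one genuine $C_2$-space. Heine, Spitzweck and Verdugo \cite{HSV} define it for \emph{Waldhausen $\infty$-categories with genuine duality}, which include Poincar\'e $\infty$-categories but need not be stable. Their main theorem is a real additivity theorem, from which they derive a universal property and a lift to genuine $C_2$-spectra. The purpose of this paper is to give a short proof of that additivity theorem.

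\subsection{The real additivity theorem}

Let $\caC$ be a Waldhausen $\infty$-category with genuine duality and $S(\caC)$ its real $S_\bullet$-construction. An object of $S(\caC)_3$ is a pair of cofibrations $A\to B\to C$. Passing to the layers $(A,C/B,B/A)$ defines a map
\[
\gamma_3\colon S(\caC)_3\longrightarrow \CC\times\caC,
\]
where the duality of $\CC$ interchanges the two factors.

\begin{introtheorem}[Theorem \ref{thm:add}; {\cite[Theorem 8.1]{HSV}}]\label{intro:add}
For every Waldhausen $\infty$-category with genuine duality $\caC$, the geometric realization of
\[
S(\gamma_3)\colon S(S(\caC)_3)\longrightarrow S(\CC)\times S(\caC)
\]
in the derived real $\infty$-category $\DWald$ is an equivalence.
\end{introtheorem}

\subsection{Additivity as a statement about lattices}

Consider the cube $\Box_n=[n]^3$ and its sublattice $T_n=\{a_1\geq a_2\geq a_3\}$. We extend the $S_\bullet$-construction contravariantly to finite distributive lattices, and obtain the following dictionary.

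\medskip
\begin{center}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|l|l|}
\hline
Lattice & Its $S$-construction\\ \hline
Chain $[n]$ & $S(\caC)_n$\\ \hline
Tetrahedron $T_n$ & $S(S(\caC)_3)_n$\\ \hline
Cube $\Box_n$ & $S(\CC)_n\times S(\caC)_n$\\ \hline
\end{tabular}
\end{center}
\medskip

Under this dictionary, restriction along $T_n\subset\Box_n$ is a section of $S(\gamma_3)_n$. Theorem \ref{intro:add} is therefore a special case of a statement that does not mention $K$-theory.

\begin{introtheorem}[Theorem \ref{thm:cube}]\label{intro:cube}
Let $F$ be any contravariant functor from finite distributive lattices with duality to an $\infty$-category with colimits of simplicial objects. Then the map
\[
\colim_{[q]\in\Delta^\op}F(\Box_{2q+1})\longrightarrow\colim_{[q]\in\Delta^\op}F(T_{2q+1})
\]
is an equivalence.
\end{introtheorem}

The reason is that a cube fits inside a tetrahedron three times its size. Placing the three coordinates in the three blocks of $[n]*[n]*[n]=[3n+2]$ gives maps
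\[
T_n\subset\Box_n\longrightarrow T_{3n+2}\subset\Box_{3n+2}.
\]
A cofinality argument shows that both composites of two consecutive maps become equivalences after realization. Hence all three maps do.

\subsection*{Relation to other work}

To our knowledge, the proof in \cite[\S 8]{HSV} is the only earlier one in this generality. It follows McCarthy \cite{McC} and Hesselholt--Madsen \cite{HeMa}. It develops relative real simplicial homotopies, passes to an auxiliary real bisimplicial object, and builds a homotopy out of simultaneous pushouts and pullbacks in $S(\caC)_3$, which have to be made compatible with the duality and its refinement. None of these steps occurs here. The maps we compare are restrictions along duality preserving maps of posets, so their naturality and their compatibility with genuine dualities are automatic.

Hermitian additivity theorems in narrower settings are due to Schlichting \cite[Theorem 3.1]{Sch}, who applies Quillen's Theorem A to the $Q$-construction of an ordinary exact form category, and to Calm\`es et al.\ \cite{CDH}, who use cobordism categories of stable $\infty$-categories. Without dualities, there are recent direct proofs by Hebestreit--Lachmann--Steimle \cite{HLS} in the stable case and by Harpaz--Marlowe \cite[Proposition 4.9]{HaMa} in the exact case.

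The argument closest to ours is Grayson's \cite{Gra}, which Coley \cite{Col} adapted to derivators. Grayson proves classical additivity by an explicit homotopy on the two-fold edgewise subdivision. The idea of splitting an extension by reading its layers in different blocks of a subdivision is to be credited to that paper. Our contribution is to express this idea by maps of lattices, to replace the homotopy by cofinality and two-out-of-six, and to treat genuine dualities.

The lattice diagrams also have precedents. For chains they are the complexes of \cite[\S 1.2.2]{HA}, and in general they are a coherent form of the excisive Cartan--Eilenberg systems studied in \cite{SV}. Lattices of subobjects were used to describe the iterated $S_\bullet$-construction by Rognes \cite{Rog}.

\subsection{Outline}

\textbf{Section \ref{sec:wald}} recalls the definitions and constructions needed to state the theorem. These are all that we take from \cite{HSV}. In \textbf{Section \ref{sec:cube}} we prove Theorem \ref{intro:cube}. \textbf{Section \ref{sec:lattice}} introduces the $S$-construction of a lattice. In \textbf{Section \ref{sec:add}} we check the dictionary and conclude. Beyond general category theory, we use only Birkhoff's description of finite distributive lattices and Klemenc's embedding of an exact $\infty$-category in a stable one. Neither involves dualities or $K$-theory.

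\section{\texorpdfstring{Waldhausen $\infty$-categories with genuine duality}{Waldhausen infinity-categories with genuine duality}}\label{sec:wald}

In this section we fix notation and recall the objects in the statement, following \cite[\S\S 2, 3.1, 7, 8.1--8.3]{HSV}. The word \emph{real} means enriched in the $\infty$-category $\Spc^{C_2}$ of genuine $C_2$-spaces.

\subsection{Dualities}

An $\infty$-category with duality $\caC$ has an $\infty$-category of hermitian objects $\caH(\caC)=\Tw(\caC)^{hC_2}$. A duality on a poset $K$ is an order-reversing involution $x\mapsto x^\perp$, and in this case
\[
\caH(K)=\{x\in K\mid x\leq x^\perp\},
\]
a downward closed subposet of $K$. The chain $[n]$ has the duality $i^\perp=n-i$. The poset $\Ar(K)=\{(a,b)\in K\times K\mid a\leq b\}$ has the duality $(a,b)^\perp=(b^\perp,a^\perp)$. For a finite chain $M$, restriction to $M$ gives a natural bijection
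\begin{equation}\label{eq:half}
\{\text{duality preserving monotone maps } M*M^\op\to K\}\cong\{\text{monotone maps } M\to\caH(K)\}.
\end{equation}
We write $\Delta^{hC_2}\subset\Delta$ for the subcategory of duality preserving maps, and $e\colon\Delta\to\Delta^{hC_2}$ for the edgewise subdivision $e[q]=[q]*[q]^\op=[2q+1]$.

\begin{definition}\label{def:wald}
A \emph{Waldhausen $\infty$-category with genuine duality} consists of a small exact $\infty$-category $\caC$ \cite{Bar15}, a duality $(-)^\vee$ exchanging cofibrations and fibrations, and a right fibration over $\caH(\caC)$, the \emph{genuine refinement}. The associated functor $H\colon\caH(\caC)^\op\to\Spc$ must satisfy two axioms.
\begin{enumerate}
\item[(W1)] $H(0)$ is contractible, $H$ takes orthogonal sums to products, and the resulting $E_\infty$-space of refined hermitian structures on each object of $\caC$ is grouplike.
\item[(W2)] $H$ takes every square lying over a pushout along a cofibration to a pullback.
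\end{enumerate}
These objects form a real $\infty$-category $\Wald$.
\end{definition}

We use the letter $H$ for all genuine refinements. A map in $\Wald$ is an equivalence if and only if it is an equivalence of exact $\infty$-categories and induces an equivalence on $H(X)$ for each hermitian object $X$.

For a poset with duality $K$, the cotensor $\caC^K$ is $\Fun(K,\caC)$ with the pointwise exact structure and the duality $X^\vee(x)=X(x^\perp)^\vee$. A hermitian object $X$ of $\caC^K$ determines a functor $\caH(K)\to\caH(\caC)$ lifting $X|_{\caH(K)}$, and the refinement of $\caC^K$ is given by
\begin{equation}\label{eq:cotensor}
H(X)=\lim_{x\in\caH(K)^\op}H(X(x)).
\end{equation}
The cotensor is functorial in $K$ by restriction, and $(\caC^K)^{K'}\simeq\caC^{K'\times K}$. We write $\CC$ for the cotensor with the discrete poset $C_2$, equipped with the free involution. Its refinement has contractible values, since $\caH(C_2)$ is empty.

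\subsection{\texorpdfstring{The real $S_\bullet$-construction}{The real S-construction}}

\begin{definition}\label{def:S}
Let $S(\caC)_n\subset\caC^{\Ar([n])}$ be the full subcategory of diagrams $X$ such that $X(i,i)=0$ for all $i$, and such that for $i\leq i'\leq j\leq j'$ the restriction of $X$ to $\{i,i'\}\times\{j,j'\}$ is an exact square. The latter means that it is a pushout of a cofibration $X(i,j)\to X(i,j')$ and a fibration $X(i,j)\to X(i',j)$.

The duality and the refinement are restricted from the cotensor. A map $X\to Y$ is a cofibration if $X(0,1)\to Y(0,1)$ and the maps
\begin{equation}\label{eq:latch}
X(0,j)\amalg_{X(0,i)}Y(0,i)\longrightarrow Y(0,j),\qquad 1\leq i<j\leq n,
\end{equation}
are cofibrations. Fibrations are the duals of cofibrations.
\end{definition}

As $n$ varies, this defines a real functor $S(\caC)\colon\underline{\Delta}^\op\to\Wald$. Here $\underline\Delta$ is $\Delta$ with $C_2$ acting on its sets of maps by conjugation with the dualities. The map $\gamma_3$ is restriction along the duality preserving map $C_2\amalg[0]\to\Ar([3])$ that selects the dual pair $(0,1),(2,3)$ and the self-dual element $(1,2)$.

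The real $\infty$-category $\DWald$ is obtained from $\Wald$ by freely adjoining sifted colimits. The \emph{geometric realization} $|X|$ of a real simplicial object is its colimit weighted by the terminal real functor $\underline\Delta\to\Spc^{C_2}$. The following description of it is standard, and also appears in \cite[\S 3.1]{HSV}. We include a proof.

\begin{lemma}\label{lem:real}
If $|X|$ exists, it is naturally equivalent to the ordinary colimit $\colim_{[q]\in\Delta^\op}X_{e[q]}$.
\end{lemma}

\begin{proof}
Fix $n$ and consider the simplicial $C_2$-set $[q]\mapsto\underline\Delta(e[q],[n])$. Its underlying simplicial set is the nerve of the poset of nonempty intervals in $[n]$ under reverse inclusion. By \eqref{eq:half}, its fixed points form the nerve of $\caH([n])$. Both posets have a least element, so the terminal weight is $\colim_q\underline\Delta(e[q],-)$. Weighted colimits take colimits of weights to colimits, and the colimit of $X$ weighted by $\underline\Delta(e[q],-)$ is $X_{e[q]}$ by the enriched Yoneda lemma.
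\end{proof}

\section{The cube and the tetrahedron}\label{sec:cube}

This section contains the homotopical part of the proof. We first state the result, and then introduce the one auxiliary category needed to prove it.

\begin{notation}
Let $\Lat$ be the ordinary category of nonempty finite distributive lattices with duality. Its morphisms preserve binary meets, binary joins and the duality. They need not preserve least or greatest elements. We consider the objects
\[
\Box_n=[n]^3,\qquad T_n=\{(a_1,a_2,a_3)\in\Box_n\mid a_1\geq a_2\geq a_3\},
\]
with duality $(a_1,a_2,a_3)^\perp=(n-a_3,n-a_2,n-a_1)$. Both are functorial in $[n]\in\Delta^{hC_2}$.
\end{notation}

\begin{theorem}\label{thm:cube}
Let $\caX$ be an $\infty$-category with $\Delta^\op$-indexed colimits and $F\colon\Lat^\op\to\caX$ a functor. The inclusions $T_n\subset\Box_n$ induce an equivalence
\[
\colim_{[q]\in\Delta^\op}F(\Box_{e[q]})\longrightarrow\colim_{[q]\in\Delta^\op}F(T_{e[q]}).
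\]
\end{theorem}

\begin{construction}
Let $\DD$ be the category with objects $[n]$, $n\geq0$, in which a morphism $[n]\to[m]$ is a duality preserving monotone map $[n]\to T_m$. Equivalently, it is a triple of monotone maps $\theta_s\colon[n]\to[m]$ with
\[
\theta_1\geq\theta_2\geq\theta_3\qquad\text{and}\qquad\theta_s(n-i)=m-\theta_{4-s}(i).
\]
Triples are composed componentwise. For such a triple, $\theta_1\times\theta_2\times\theta_3\colon\Box_n\to\Box_m$ is a morphism of $\Lat$ that carries $T_n$ into $T_m$. Thus $T\subset\Box$ are functors $\DD\to\Lat$.

We identify $\Delta^{hC_2}$ with the subcategory of triples $(\theta,\theta,\theta)$, and consider the two functors
\[
e,e'\colon\Delta\to\Delta^{hC_2}\subset\DD,\qquad e'[q]=e[q]*e[q]*e[q].
\]
The inclusions of the third, the second and the first block, in this order, form a morphism $e[q]\to e'[q]$ of $\DD$. These morphisms define a natural transformation $w\colon e\to e'$.
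\end{construction}

\begin{lemma}\label{lem:cofinal}
The functors $e^\op,(e')^\op\colon\Delta^\op\to\DD^\op$ are cofinal.
\end{lemma}

\begin{proof}
By the cofinality criterion \cite[Theorem 4.1.3.1]{HTT}, we must show that the simplicial sets $[q]\mapsto\DD(e[q],[m])$ and $[q]\mapsto\DD(e'[q],[m])$ are weakly contractible for every $m$. By \eqref{eq:half}, the first is the nerve of $\caH(T_m)$, which has a least element $0$.

Since $e'[q]=M*M^\op$ with $M=[q]*[q]^\op*[q]$, a $q$-simplex of the second is a chain
\[
x_0\leq\dots\leq x_q\leq y_q\leq\dots\leq y_0\leq z_0\leq\dots\leq z_q
\]
in $\caH(T_m)$. So the second is the nerve of the subposet
\[
\{(x,y,z)\mid x\leq y\leq z\}\subset\caH(T_m)\times\caH(T_m)^\op\times\caH(T_m).
\]
The natural inequalities $(x,y,z)\geq(0,y,z)\leq(0,0,z)\geq(0,0,0)$ contract it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
For any functor $G\colon\DD^\op\to\caX$, the map
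\[
w^*\colon\colim_q G(e'[q])\longrightarrow\colim_q G(e[q])
\]
is an equivalence. Indeed, by Lemma \ref{lem:cofinal} the colimit of $G$ exists and both sides map to it by equivalences, and $w^*$ commutes with these two maps.

For $n=2q+1$ the map $\Box(w)\colon\Box_n\to\Box_{3n+2}$ is
\[
(a_1,a_2,a_3)\longmapsto(a_1+2n+2,\ a_2+n+1,\ a_3),
\]
so it lands in $T_{3n+2}$. We obtain natural maps $T_{e[q]}\subset\Box_{e[q]}\to T_{e'[q]}\subset\Box_{e'[q]}$, and hence
\[
\colim_q F(\Box_{e'[q]})\to\colim_q F(T_{e'[q]})\to\colim_q F(\Box_{e[q]})\to\colim_q F(T_{e[q]}).
\]
The composite of the first two maps is $w^*$ for $G=F\circ\Box$, and the composite of the last two is $w^*$ for $G=F\circ T$. By two-out-of-six, all three maps are equivalences.
\end{proof}

\section{\texorpdfstring{The real $S$-construction of a lattice}{The real S-construction of a lattice}}\label{sec:lattice}

We now construct the functor to which Theorem \ref{thm:cube} will be applied. We then describe its underlying $\infty$-categories and its genuine refinements. To keep exactness arguments short, we use the main theorem of \cite{Kle} and its corollary.

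\begin{theorem}[Klemenc]\label{thm:klemenc}
Every small exact $\infty$-category $\caC$ has a fully faithful exact embedding in a stable $\infty$-category $\caA$ with the following properties: $\caC$ is closed under extensions, and a map of $\caC$ is a cofibration (resp.\ fibration) if and only if its cofiber (resp.\ fiber) in $\caA$ lies in $\caC$. Conversely, these rules define an exact structure on any full additive subcategory of a stable $\infty$-category that is closed under extensions.
\end{theorem}

From now on we fix $\caC\in\Wald$ and any such embedding $\caC\subset\caA$. We do not extend the duality or the refinement to $\caA$.

\subsection{The construction}

\begin{definition}
For $L\in\Lat$, let $S(L;\caA)\subset\Fun(\Ar(L),\caA)$ be the full stable subcategory of diagrams $X$ satisfying the following conditions.
\begin{enumerate}
\item[(S1)] $X(a,a)=0$ for all $a$.
\item[(S2)] For $a\leq a'\leq b\leq b'$ the square below is a pushout.
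\[
\begin{tikzcd}[sep=small]
X(a,b)\ar[r]\ar[d]&X(a,b')\ar[d]\\
X(a',b)\ar[r]&X(a',b')
\end{tikzcd}
\]
\item[(S3)] $X(a\wedge b,a)\to X(b,a\vee b)$ is an equivalence for all $a,b$.
\end{enumerate}
Let $S(L)\subset S(L;\caA)$ be the full subcategory of diagrams with values in $\caC$. It is closed under extensions, and we give it the resulting exact structure.
\end{definition}

\begin{lemma}\label{lem:functor}
The duality and the refinement of $\caC^{\Ar(L)}$ restrict to $S(L)$, and this defines a functor $S\colon\Lat^\op\to\Wald$. Moreover $S([n])=S(\caC)_n$.
\end{lemma}

\begin{proof}
The horizontal maps in (S2) have cofiber $X(b,b')$ and the vertical maps have fiber $X(a,a')$. So for a diagram in $\caC$ satisfying (S1), condition (S2) says that these squares are exact squares of $\caC$. In this form, all three conditions are invariant under the duality.

The cofibrations and fibrations of $S(L)$ are the pointwise ones. Hence the duality exchanges them, and the inclusion $S(L)\subset\caC^{\Ar(L)}$ is exact. It follows that $S(L)$ inherits (W1) and (W2). Restriction along a morphism of $\Lat$ preserves (S1)--(S3), so $S$ is a subfunctor of $L\mapsto\caC^{\Ar(L)}$.

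For a chain, (S3) follows from (S1), so $S([n])$ and $S(\caC)_n$ have the same objects. If $X\to Y$ has cofiber $Z$ in $S([n];\caA)$, then the map \eqref{eq:latch} has cofiber $Z(i,j)$. Thus $X\to Y$ is a cofibration in the sense of Definition \ref{def:S} if and only if $Z(0,1)$ and all $Z(i,j)$ with $i\geq1$ lie in $\caC$. By closure under extensions, this means that $Z\in S([n])$.
\end{proof}

\subsection{\texorpdfstring{Underlying $\infty$-categories}{Underlying infinity-categories}}

By Birkhoff's theorem, each $L\in\Lat$ is the lattice $\caO(P)$ of down-sets of a finite poset $P$. We embed $P$ in $\caO(P)$ by $p\mapsto\dn p=\{p'\mid p'\leq p\}$. Call a functor $f$ on $\caO(P)$ a \emph{cosheaf} if $f(\emptyset)$ is initial and $f(a\cup b)$ is the pushout of $f(a)\leftarrow f(a\cap b)\to f(b)$ for all $a,b$.

\begin{lemma}\label{lem:cosheaf}
A functor $f$ from $\caO(P)$ to an $\infty$-category with finite colimits is a cosheaf if and only if it is left Kan extended from $P$.
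\end{lemma}

\begin{proof}
The Kan extension of $f|_P$ is $f'(a)=\colim_{p\in a}f(\dn p)$. The nerve of $a\cup b$ is the union of the nerves of $a$ and $b$ along that of $a\cap b$, so $f'$ is a cosheaf \cite[Proposition 4.4.2.2]{HTT}. If $f$ is also a cosheaf, then $f'\to f$ is an equivalence at $\emptyset$ and at each $\dn p$. Every other down-set is a union of two smaller ones, so $f'\to f$ is an equivalence by induction.
\end{proof}

\begin{lemma}\label{lem:generators}
Let $L=\caO(P)$.
\begin{enumerate}
\item For $X\in S(L;\caA)$, the functor $f=X(\emptyset,-)$ is a cosheaf, and $X(a,b)\simeq\cofib(f(a)\to f(b))$ naturally in $(a,b)$.
\item The functor $S(L;\caA)\to\Fun(P,\caA)$ sending $X$ to $p\mapsto X(\emptyset,\dn p)$ is an equivalence.
\item An object $X\in S(L;\caA)$ lies in $S(L)$ as soon as each $p\in P$ admits one pair $(a,b)$ with $b\setminus a=\{p\}$ and $X(a,b)\in\caC$.
\end{enumerate}
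\end{lemma}

\begin{proof}
Let $X\colon\Ar(L)\to\caA$ satisfy (S1), and put $f=X(\emptyset,-)$. The case $\emptyset\leq a\leq a\leq b$ of (S2) is the cofiber formula in (1). This formula in turn implies (S2), because cofibers commute with pushouts. Given the formula, (S3) says that $f$ is a cosheaf, since $\caA$ is stable. This proves (1).

Let $J\subset\Ar(L)$ consist of the pairs $(\emptyset,b)$ and $(a,a)$. Given $f(\emptyset)=0$, condition (S1) says that $X|_J$ is the right Kan extension of $f$. For $(a,b)\notin J$ the span $(a,a)\leftarrow(\emptyset,a)\to(\emptyset,b)$ is cofinal in $J_{/(a,b)}$, so the cofiber formula says that $X$ is the left Kan extension of $X|_J$. By \cite[Proposition 4.3.2.15]{HTT}, the functor $X\mapsto f$ is an equivalence from $S(L;\caA)$ to cosheaves. Now (2) follows from Lemma \ref{lem:cosheaf}.

If $b\setminus a=\{p\}$, then (S3) gives $X(a,b)\simeq X(\dn p\setminus\{p\},\dn p)$, which depends only on $p$. Every value of $X$ is an iterated extension of such values. This proves (3).
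\end{proof}

\subsection{Genuine refinements}

We next give a criterion for restriction along a map $K\to\Ar(L)$ to preserve the genuine refinement.

\begin{notation}
For $L=\caO(P)$ in $\Lat$, put $I_L=\{p\in P\mid\dn p\in\caH(L)\}$. Call a monotone map $c$ from a poset to $\caO(P)$ \emph{good} if for each $p\in P$ the subposet $\{x\mid p\in c(x)\}$ is empty or weakly contractible. Write $\bigcup c$ for the union of the values of $c$.

For a duality preserving monotone map $u\colon K\to\Ar(L)$, let $\alpha_u,\beta_u\colon\caH(K)\to L$ be the two components of $u|_{\caH(K)}$.
\end{notation}

\begin{lemma}\label{lem:refinement}
Let $L=\caO(P)$ be in $\Lat$.
\begin{enumerate}
\item For the identity of $\Ar(L)$, the maps $\alpha_{\mathrm{id}}$ and $\beta_{\mathrm{id}}$ are good, with $\bigcup\alpha_{\mathrm{id}}=I_L$ and $\bigcup\beta_{\mathrm{id}}=P$.
\item Let $u\colon K\to\Ar(L)$ be duality preserving. Suppose that $\alpha_u$ and $\beta_u$ are good and that $\bigcup\beta_u\setminus\bigcup\alpha_u=P\setminus I_L$. Then $H(X)\to H(u^*X)$ is an equivalence for every hermitian object $X$ of $S(L)$.
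\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\caH(\Ar(L))=\{(a,b)\mid a\leq b\leq a^\perp\}$. The subposet where $p\in b$ is contracted by $(a,b)\geq(\emptyset,b)\leq(\emptyset,P)$. The subposet where $p\in a$ is nonempty exactly when $p\in I_L$, and then it has the least element $(\dn p,\dn p)$.

(2) Write $h(a,b)=H(X(a,b))$ for $(a,b)\in\caH(\Ar(L))$. By (W1), (W2) and Lemma \ref{lem:generators}(1), the functor $h(\emptyset,-)$ is a cosheaf with values in $\Spc^\op$. Let $G$ be the presheaf $p\mapsto h(\emptyset,\dn p)$ on $P$, and let $\chi_b$ be the presheaf that is a point on $b$ and empty elsewhere. Lemma \ref{lem:cosheaf} gives $h(\emptyset,b)\simeq\map(\chi_b,G)$, naturally in $b$. By (S2) and (W2) we obtain the pullback square on the left below, naturally in $(a,b)\in\caH(\Ar(L))$.
\[
\begin{tikzcd}[column sep=small]
h(a,b)\ar[r]\ar[d]&\map(\chi_b,G)\ar[d]\\
h(a,a)\ar[r]&\map(\chi_a,G)
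\end{tikzcd}
\qquad\qquad
\begin{tikzcd}[column sep=small]
H(u^*X)\ar[r]\ar[d]&\map(\colim_x\chi_{\beta_u(x)},G)\ar[d]\\
\ast\ar[r]&\map(\colim_x\chi_{\alpha_u(x)},G)
\end{tikzcd}
\]
The space $h(a,a)$ is contractible. By \eqref{eq:cotensor}, taking the limit over $x\in\caH(K)^\op$ gives the pullback square on the right. The same construction applies to the identity of $\Ar(L)$, and restriction along $u$ maps the square for the identity to the square for $u$.

For a monotone map $c$, the value of $\colim_x\chi_{c(x)}$ at $p$ is the classifying space of the poset $\{x\mid p\in c(x)\}$. If $c$ is good, this colimit is therefore $\chi_{\bigcup c}$. Put $A=\bigcup\alpha_u$ and $B=\bigcup\beta_u$. Using (1), we see that $H(X)\to H(u^*X)$ is the induced map between vertical fibers of
\[
\begin{tikzcd}[sep=small]
\map(\chi_P,G)\ar[r]\ar[d]&\map(\chi_B,G)\ar[d]\\
\map(\chi_{I_L},G)\ar[r]&\map(\chi_A,G).
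\end{tikzcd}
\]
This square comes from the square of inclusions, since maps between subterminal presheaves are unique. We have $A\subset I_L\cap B$ and $B\setminus A=P\setminus I_L$, so $I_L\cap B=A$ and $I_L\cup B=P$. The square is therefore a pullback, and the map of fibers is an equivalence.
\end{proof}

\section{The real additivity theorem}\label{sec:add}

In this section we prove the main theorem. We state it first, then identify the $S$-constructions of the tetrahedron and the cube, and finally apply Theorem \ref{thm:cube}.

\subsection{The statement}

\begin{theorem}[Additivity]\label{thm:add}
Let $\caC\in\Wald$, and let $\Phi$ be any functor from $\Wald$ to an $\infty$-category with $\Delta^\op$-indexed colimits. Then $\gamma_3$ induces an equivalence
\[
\colim_{[q]\in\Delta^\op}\Phi\big(S(S(\caC)_3)_{e[q]}\big)\longrightarrow\colim_{[q]\in\Delta^\op}\Phi\big(S(\CC)_{e[q]}\times S(\caC)_{e[q]}\big).
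\]
In particular, the geometric realization of $S(\gamma_3)$ in $\DWald$ is an equivalence.
\end{theorem}

\subsection{\texorpdfstring{The $S$-constructions of the tetrahedron and the cube}{The S-constructions of the tetrahedron and the cube}}

\begin{construction}
For $(i,j)\in\Ar([n])$ and $k\in[3]$, let $\langle i,j;k\rangle\in T_n$ be the triple whose first $k$ entries are $j$ and whose other entries are $i$. It is monotone in each variable, and $\langle i,j;k\rangle^\perp=\langle n-j,n-i;3-k\rangle$. Hence
\[
u\colon\Ar([n])\times\Ar([3])\longrightarrow\Ar(T_n),\qquad\big((i,j),(k,l)\big)\longmapsto\big(\langle i,j;k\rangle,\langle i,j;l\rangle\big)
\]
is a duality preserving monotone map. It is natural in $[n]$.

Restriction along $u$ takes $S(T_n;\caA)$ to $S([n];S([3];\caA))$. To see this, let $X\in S(T_n;\caA)$ have associated cosheaf $f$. Conditions (S1) and (S2) in the variable $(k,l)$, and (S1) in the variable $(i,j)$, are instances of the same conditions for $X$. For fixed $k$, the map $(i,j)\mapsto\langle i,j;k\rangle$ preserves meets and joins, so $(i,j)\mapsto f\langle i,j;k\rangle$ satisfies (S2). Hence so does the cofiber $X(\langle i,j;k\rangle,\langle i,j;l\rangle)$.

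Apply Lemma \ref{lem:functor} to $\caC\subset\caA$ and then to $S(\caC)_3\subset S([3];\caA)$. It shows that $S(S(\caC)_3)_n$ consists of the $\caC$-valued diagrams in $S([n];S([3];\caA))$, with the pointwise exact structure and with the genuine duality restricted from $\caC^{\Ar([n])\times\Ar([3])}$. We thus have maps in $\Wald$
\begin{equation}\label{eq:main}
S(\Box_n)\longrightarrow S(T_n)\xrightarrow{\ u^*\ }S(S(\caC)_3)_n\xrightarrow{S(\gamma_3)_n}S(\CC)_n\times S(\caC)_n.
\end{equation}
They are natural in $[n]\in\Delta^{hC_2}$, being restrictions along natural maps of posets with duality.
\end{construction}

\begin{proposition}\label{prop:dictionary}
For $n\geq1$, the map $u^*$ and the composite of all three maps in \eqref{eq:main} are equivalences in $\Wald$.
\end{proposition}

\begin{proof}
Identify a triple $(a_1,a_2,a_3)$ with the subset $\{(r,s)\mid r\leq a_s\}$ of the grid $\{1,\dots,n\}\times\{1,2,3\}$. Then $T_n=\caO(P)$, where $P$ is the grid with the product order. Likewise $\Box_n=\caO(P')$, where $P'$ is the grid ordered as a disjoint union of three chains, one for each $s$.

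\smallskip
\emph{Step 1: underlying exact $\infty$-categories.}
In $P$ we have $\dn(r,s)=\langle0,r;s\rangle$, so
\[
(u^*X)\big((0,r),(0,s)\big)=X(\emptyset,\dn(r,s)).
\]
Thus $u^*\colon S(T_n;\caA)\to S([n];S([3];\caA))$ commutes with the equivalences from both sides to $\Fun(P,\caA)$ given by Lemma \ref{lem:generators}(2). It is therefore an equivalence.

The composite \eqref{eq:main} is the restriction of a functor $S(\Box_n;\caA)\to S([n];\caA)^3$. Number the three factors by the layers $(s-1,s)\in\Ar([3])$, and identify the target with $\Fun(P',\caA)$ by Lemma \ref{lem:generators}(2). The functor then sends $X$ to
\[
(r,s)\longmapsto X\big(\langle0,r;s-1\rangle,\langle0,r;s\rangle\big).
\]
In $P'$, the set $\langle0,r;s\rangle$ is the disjoint union of $\langle0,r;s-1\rangle$ and $\dn(r,s)$. By (S3), the natural map from $X(\emptyset,\dn(r,s))$ to the displayed object is an equivalence. So this functor is also an equivalence, by Lemma \ref{lem:generators}(2).

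In both cases the image of $X$ has among its values the objects $X(u((r-1,r),(s-1,s)))$, and the two down-sets in this pair differ by the single point $(r,s)$. By Lemma \ref{lem:generators}(3), $X$ takes values in $\caC$ if and only if its image does. All exact structures are induced from the ambient stable $\infty$-categories, so both maps are equivalences of exact $\infty$-categories.

\smallskip
\emph{Step 2: the refinement for the tetrahedron.}
Put $\nu=\lfloor n/2\rfloor$. The inequality $\langle0,r;s\rangle\leq\langle n-r,n;3-s\rangle$ holds exactly when $s=1$ or $r\leq\nu$. Hence $I_{T_n}=(n,\nu,\nu)$.

The map $\alpha_u=\langle i,j;k\rangle$ is defined on $\caH(\Ar([n]))\times\caH(\Ar([3]))$, that is, for $i+j\leq n$ and $k+l\leq3$. The subposet on which it contains $(r,s)$ is the union of two upward closed pieces,
\[
\big(\{r\leq i\}\times\caH(\Ar([3]))\big)\ \cup\ \big(\{r\leq j\}\times\{s\leq k\}\big),
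\]
whose intersection is $\{r\leq i\}\times\{s\leq k\}$. Each factor is empty or weakly contractible: $\caH(\Ar([3]))$ has a least element, and the others are covered by Lemma \ref{lem:refinement}(1) for $[n]$ and $[3]$. If both pieces are nonempty, then so is their intersection. Hence the union is empty or weakly contractible, and $\alpha_u$ is good. Replacing $k$ by $l$ shows that $\beta_u$ is good.

On the domain of these maps we have $i\leq\nu$ and $k\leq1$. The map $\alpha_u$ takes the values $(\nu,\nu,\nu)$ and $(n,0,0)$, and $\beta_u$ takes the value $(n,n,n)$. So $\bigcup\alpha_u=I_{T_n}$ and $\bigcup\beta_u=P$. By Lemma \ref{lem:refinement}(2), $u^*$ induces an equivalence on refinements.

\smallskip
\emph{Step 3: the refinement for the cube.}
The refinement of $S(\CC)_n$ has contractible values. So it suffices to treat the component $S(\Box_n)\to S(\caC)_n$, which is restriction along
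\[
v\colon\Ar([n])\to\Ar(\Box_n),\qquad v(i,j)=\big((j,i,i),(j,j,i)\big).
\]
The subposet on which $\alpha_v$ or $\beta_v$ contains $(r,s)$ is $\{r\leq i\}$ or $\{r\leq j\}$. So both maps are good, by Lemma \ref{lem:refinement}(1) for $[n]$. We have $\bigcup\alpha_v=(n,\nu,\nu)$ and $\bigcup\beta_v=(n,n,\nu)$.

In $\Box_n$, the element $\dn(r,s)$ has $r$ in position $s$ and $0$ elsewhere, and its dual has $n-r$ in position $4-s$ and $n$ elsewhere. Hence $I_{\Box_n}=(n,\nu,n)$, and
\[
\textstyle\bigcup\beta_v\setminus\bigcup\alpha_v=\{(r,2)\mid r>\nu\}=P'\setminus I_{\Box_n}.
\]
Lemma \ref{lem:refinement}(2) applies again and finishes the proof.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:add}]
Put $[n]=e[q]$ in \eqref{eq:main}, apply $\Phi$, and take the colimit over $[q]\in\Delta^\op$. The first map becomes an equivalence by Theorem \ref{thm:cube} for $F=\Phi\circ S$. The second map and the composite of all three are equivalences by Proposition \ref{prop:dictionary}. Hence the third map is an equivalence.

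For the last assertion, take $\Phi$ to be the embedding $\Wald\subset\DWald$ and use Lemma \ref{lem:real}.
\end{proof}

Real $K$-theory is defined by $\KR(\caC)=\Omega^{1,1}|\iota S(\caC)|$, where $\iota$ takes the maximal genuine $C_2$-subspace and $\Omega^{1,1}$ takes loops with respect to the sign representation. The functors $\iota$, $|-|$ and $\Omega^{1,1}$ preserve finite products, so the case $\Phi=\iota$ gives additivity for real $K$-theory.

\begin{corollary}
For every $\caC\in\Wald$, the map $\gamma_3$ induces an equivalence of genuine $C_2$-spaces
\[
\KR(S(\caC)_3)\simeq\KR(\CC)\times\KR(\caC).
\]
\end{corollary}

\end{document}
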